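\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[The Levinson theorem for H\"older coefficients]{On the Levinson theorem for elliptic equations with H\"older coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, $0\le\alpha<1$, and let $M$ be a decreasing function on $(0,1)$ subject to a mild lower bound. Consider the solutions of $\dv(A\nabla u)=0$ in a cylinder in $\R^{n-1}\times\R$ that satisfy $|u(x,y)|\le M(|y|)$. We prove that they form a normal family for every uniformly elliptic $A$ of class $C^\alpha$ if and only if
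$$\int_0^1\frac{y^{2\alpha/(1-\alpha)}\log M(y)}{1+\alpha\log(1/y)}\,dy<+\infty .$$
The main tool is a three balls inequality for H\"older coefficients with an additive error $\exp(-cr^{-2\alpha/(1-\alpha)}\log\frac1r)$. We show that the order of this exponent, including the logarithm, is optimal.
\end{abstract}

\maketitle

\section{Preliminaries.}

Let $\Omega=\{(x,y)\in\R^{n-1}\times\R:\ |x|<1,\ |y|<1\}$ and let $M\colon(0,1)\to[e,+\infty)$ be decreasing. For $n=2$, Levinson's theorem \cite{Le} says that the holomorphic functions in $\Omega$ bounded by $M(|y|)$ form a normal family as soon as $\int_0^1\log\log M<+\infty$. The idea goes back to Carleman \cite{Ca}, and Beurling \cite{Be} showed that the condition cannot be weakened; see also \cite{Do,Ko}. Logunov \cite{Lo} extended the theorem to harmonic functions in all dimensions, which Dyn'kin \cite{Dy} had done for more regular $M$. Logunov and Papazov \cite{LP} then derived it from quantitative unique continuation. Their result covers the equation
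\begin{equation}\label{eq}
\dv(A\nabla u)=0
\end{equation}
with Lipschitz coefficients, and it allows any measurable $M$. They also posed the general question of which operators and majorants admit such a bound.

We answer this question for equations \eqref{eq} with H\"older or merely bounded coefficients. Here the method of \cite{LP} is not available: if $n\ge3$, a nonzero solution can vanish on an open set, by the examples of Pli\'s, Miller and Mandache \cite{Pl,Mi,Ma}.

Fix $0\le\alpha<1$. Let $\A=\A(\alpha,\Lambda,H)$ be the class of real symmetric measurable matrix functions on $\R^n$ with
$$\Lambda^{-1}I\le A\le\Lambda I,\qquad |A(X)-A(Y)|\le H|X-Y|^\alpha .$$
The case $\alpha=0$ is that of bounded measurable coefficients. We write $\|\cdot\|_\alpha$ for the sum of the supremum norm and the H\"older seminorm. Let $\HH_M(A)$ be the set of real weak solutions of \eqref{eq} in $\Omega$ with $|u(x,y)|\le M(|y|)$ for $y\neq0$. Put
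$$\beta=\frac{1+\alpha}{1-\alpha},\qquad g(r)=r^{1-\beta}\Big(1+\alpha\log\frac1r\Big),\quad 0<r\le1 ,$$
so that $\beta-1=2\alpha/(1-\alpha)$. The $\log\log$ condition is replaced by
\begin{equation}\label{cond}
\int_0^1\frac{\log M(y)}{g(y)}\,dy<+\infty .
\end{equation}

\begin{theorem}\label{main}
\textup{(i)} Let $n\ge2$. Suppose that $M$ is decreasing and satisfies \eqref{cond}, or more generally that $M$ is measurable and its decreasing rearrangement satisfies \eqref{cond}. Then $\bigcup_{A\in\A}\HH_M(A)$ is uniformly bounded on compact subsets of $\Omega$, and is a normal family.

\textup{(ii)} Let $n\ge3$. Suppose that $M$ is decreasing, that \eqref{cond} fails, and that $\log M(y)\ge y^{-p}$ near $0$ for some $p>\beta-1$. Then for every $\mu>0$ there is a symmetric matrix function $A$ with $\|A-I\|_\alpha\le\mu$ such that $\HH_M(A)$ is unbounded on a compact subset of $\Omega$.
\end{theorem}

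The lower bound in (ii) is a regularity assumption: the majorants $\exp(y^{-p})$ with $\beta-1<p<\beta$ satisfy both it and \eqref{cond}. For $n\ge3$ the majorant $\exp(y^{-p})$ gives normality for all $C^\alpha$ coefficients exactly when $p<\frac{1+\alpha}{1-\alpha}$. For $\alpha=0$ condition \eqref{cond} is Domar's condition $\int\log M<+\infty$ for subharmonic functions. In that case (i) is essentially classical, and (ii) shows that solutions behave no better than subsolutions. Part (ii) is false in the plane, where the three balls inequality holds for measurable coefficients \cite{ARRV} and \cite{LP} applies.

Theorem \ref{main} rests on the following result, which measures how much unique continuation survives for H\"older coefficients. Below $\|u\|_E$ is the norm in $L^2(E)$, and $B_r$, $B_{2r}$, $B_{4r}$ are concentric balls.

\begin{theorem}\label{three}
\textup{(i)} There are $C,c>0$ and $\kappa\in(0,1)$, depending only on $n,\alpha,\Lambda,H$, such that for $A\in\A$, $0<r\le1$ and every solution of \eqref{eq} in $B_{4r}$,
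$$\|u\|_{B_{2r}}\le C\|u\|_{B_r}^{\kappa}\|u\|_{B_{4r}}^{1-\kappa}+Ce^{-cg(r)}\|u\|_{B_{4r}} .$$

\textup{(ii)} Let $n\ge3$ and $\mu>0$. For every $0<r\le1$ there are $A$ with $\|A-I\|_\alpha\le\mu$ and a solution $u$ in $\R^n$ such that $u=0$ in $B_r$ and $\|u\|_{B_{2r}}\ge e^{-Cg(r)}\|u\|_{B_{4r}}>0$. Here $C=C(n,\alpha,\mu)$.
\end{theorem}

The closest positive results known to us concern classes in which unique continuation still holds. Jeznach \cite{Je} treats moduli of continuity of Osgood type, and he and Liu \cite{Li} treat scalar H\"older conductivities. Three balls inequalities with an additive error appear in periodic homogenization \cite{KZ,AKS}, for a different reason.

The main difficulty in the positive direction is the logarithm in $g$. After rescaling $B_r$ to unit size, $A$ lies within $\delta\approx r^{\alpha/(1-\alpha)}$ of a Lipschitz matrix. A Carleman estimate absorbs such an error only while its large parameter is $O(\delta^{-2})$. We reach $\delta^{-2}\log\frac1\delta$ by removing the rough part of $A$ separately at each frequency. This combines Carleman's method \cite{Ho} with two known devices: a wave packet transform, used for rough coefficients by Tataru \cite{Ta}, and conjugation by the solution of a $\bar\partial$-equation, as in \cite{NSU}.

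In the negative direction we borrow from \cite{Pl,Mi,Ma} the idea of switching between waves that oscillate in different directions, and of absorbing the errors in the coefficients. There the switching takes place on parallel layers. We perform it on a planar network, which allows us to prescribe the size of the solution as a function of two variables.

We write $d(X,E)$ for the distance from a point to a set and $\lambda_1$ for Lebesgue measure on the line. The dot product on $\mathbb C^n$ is bilinear, and $a\asymp b$ means $ca\le b\le Ca$. We use Caccioppoli's inequality, the local maximum estimate, the weak Harnack inequality and interior H\"older continuity for \eqref{eq} in their standard forms \cite[Chapter 8]{GT}.

\section{Domar's argument with a bounded gain.}\label{D}

In this section we assume Theorem \ref{three}(i), and constants depend only on $n,\alpha,\Lambda,H$. For measurable $M$ put
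$$F(t)=\lambda_1(\{y\in(0,1):\log M(y)>t\}),\qquad h(t)=\frac{F(t)}t+\frac{F(t)}{g(F(t))},$$
with $h(t)=0$ if $F(t)=0$. Since $r/g(r)$ increases, $h$ is nonincreasing.

\begin{theorem}\label{explicit}
Let $A\in\A$, $u\in\HH_M(A)$, $X\in\Omega$ and $t\ge2$. If $C\int_{t/4}^\infty h<d(X,\partial\Omega)$, then $|u(X)|<e^t$.
\end{theorem}

In Domar's proof \cite{Do,Ko} of Levinson's theorem, $\log|f|$ doubles at each step. For us it increases by the amount given in the next lemma.

\begin{lemma}\label{growth}
Let $0<r\le1/4$, $T\ge1$, and let $u$ solve \eqref{eq} near the closed ball $B$ with center $X$ and radius $50r$. Let $E\subset\R$ have $\lambda_1(E)\le r$, and suppose that $|u|\le e^{-T}|u(X)|$ at all points of $B$ with $y\notin E$. Then
$$\max_B|u|\ge\exp\big(c\min(T,g(r))\big)\,|u(X)| .$$
\end{lemma}

\begin{proof}
Assume $u(X)\ne0$. Rescale $B$ to the ball $B_{50}$ centered at $0$, and normalize $u$ so that $\max_B|u|=1$ and $u(0)=e^{-G}$. The set $S=(1,3)\setminus E$ has measure at least $1$, and $|u|\le\eta:=e^{-T}$ for $y\in S$. The nonnegative solution $1-u$ exceeds $1/2$ on $\{|x|<1,\ y\in S\}$. By the weak Harnack inequality $1-u(0)\ge c$, so
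\begin{equation}\label{G1}
G\ge c .
\end{equation}

Test the equation with $\max(-\eta,\min(u,\eta))$ times a cutoff equal to $1$ on $B_{25}$. With Caccioppoli's inequality this gives
$$\int_{B_{25}\cap\{|u|\le\eta\}}|\nabla u|^2\le C\eta .$$
Put $\chi(y)=\lambda_1(S\cap(y,\infty))/\lambda_1(S)$. Then $\chi=1$ for $y\le1$, $\chi=0$ for $y\ge3$, and $|\chi'|\le\mathbf 1_S$. Therefore
$$\dv(A\nabla(\chi u))=\dv(uA\nabla\chi)+A\nabla u\cdot\nabla\chi$$
has norm at most $C\eta^{1/2}$ in $H^{-1}(B_{25})$. Hence there is $w\in H_0^1(B_{25})$ with $\|w\|_{B_{25}}\le C\eta^{1/2}$ such that $\chi u-w$ solves \eqref{eq} in $B_{25}$.

Apply Theorem \ref{three}(i) to this solution and the balls of radii $4,8,16$ centered at $(0,7)$. On the first ball $\chi=0$. The second contains the unit ball $B_1$, on which $\chi=1$. Since $g(4r)\asymp g(r)$, we get
$$e^{-G}\le C\|u\|_{B_1}\le C\big(\eta^{\kappa/2}+e^{-cg(r)}\big).$$
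So $G\ge c\min(T,g(r))-C$. Together with \eqref{G1}, this proves the lemma with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose that $|u(X)|\ge e^t$, and put $X_0=X$, $t_0=t$. Let $X_k$ be a point with $|u(X_k)|\ge e^{t_k}$, and write $F_k=F(t_k/2)$. By the continuity of $u$ we have $F_k>0$. Apply Lemma \ref{growth} with $r=2F_k$, $T=t_k/2$ and $E=\{y:\log M(|y|)>t_k/2\}\cup\{0\}$. If the required ball lies in $\Omega$, we find $X_{k+1}$ with
$$|X_{k+1}-X_k|\le100F_k,\qquad |u(X_{k+1})|\ge e^{t_{k+1}},\qquad t_{k+1}=t_k+\frac{c_1}{1/t_k+1/g(F_k)},$$
where $0<c_1\le1$. Since $t_{k+1}\le2t_k$, we have $c_1F_k\le\int_{t_k}^{t_{k+1}}h(s/4)\,ds$. Thus
$$\sum_k100F_k\le\frac{400}{c_1}\int_{t/4}^\infty h<d(X,\partial\Omega)$$
if $C=400/c_1$. So all the balls stay in a compact subset of $\Omega$, and the process never stops. But $t_{k+1}-t_k\ge c_1/2$, and $u$ is locally bounded. This is a contradiction.
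\end{proof}

\section{A Carleman estimate for H\"older coefficients.}

In this section $0<\alpha<1$ and $\|\cdot\|$ is the $L^2$ norm. We suppose that $\Lambda^{-1}I\le A\le\Lambda I$ and
\begin{equation}\label{hol}
|A(X)-A(Y)|\le\delta^{1-\alpha}|X-Y|^\alpha .
\end{equation}
Put
$$\varphi(X)=e^{-k|X|},\qquad\tau=c_0\delta^{-2}\log\frac1\delta .$$
We choose $k$ large, then $c_0\le1$ small, and then $\delta_0$ small, all depending only on $n,\alpha,\Lambda$. We always assume $\delta\le\delta_0$, so that $\delta^{-2}\le\tau\le\delta^{-2}\log\frac1\delta$.

\begin{proposition}\label{carl}
Let $v\in H^1$ and $f_0,f_1\in L^2$ be supported in $\{1/4\le|X|\le7/2\}$, and let $\dv(A\nabla v)=f_0+\dv f_1$. Then
$$\|e^{\tau\varphi}v\|\le C\big(\|e^{\tau\varphi}f_0\|+\|e^{\tau\varphi}f_1\|\big).$$
\end{proposition}

The proof uses two more scales, one on each side of $\delta$. Put
$$\ell=\delta^{11/10},\qquad L=\delta^{9/10},\qquad\nu=\alpha/10,\qquad\gamma=\tau^{-1/2}\delta^{\nu/2}.$$
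By \eqref{hol}, over the distances $\ell$, $\delta$ and $L$ the matrix $A$ changes by at most $\delta^{1+\nu}$, $\delta$ and $L$, respectively. Let $B$ be the mollification of $A$ at scale $\ell$. It is smooth, has the same ellipticity bounds, and satisfies \eqref{hol}. Also $|B(X)-A(Y)|\le2\delta^{1+\nu}$ for $|X-Y|\le\ell$. For $\xi\in\R^n$ put
$$\zeta(X)=i\xi-\tau\nabla\varphi(X),\qquad V(X)=B(X)\zeta(X)\cdot\zeta(X).$$

\subsection{A first order operator.}

\begin{lemma}\label{gauge}
Let $1/8\le|X_0|\le4$, $|\xi|\le2\Lambda\tau|\nabla\varphi(X_0)|$ and $Z=B(X_0)\zeta(X_0)$. Then for all $f\in C_0^\infty(B(X_0,L))$,
$$\|(2Z\cdot\nabla+V)f\|\ge c\gamma\tau^2\|f\| .$$
\end{lemma}

\begin{proof}
In this proof only the constants with subscript $k$ depend on $k$. Put $m=\tau k\varphi(X_0)$ and $e=X_0/|X_0|$. Then $c_k\tau\le m\le C_k\tau$, and $|\zeta|\le Cm$ on $B(X_0,2L)$. Since $\re Z=mB(X_0)e$, we have $|Z|\asymp m$ and $|Z\cdot e|\ge m/\Lambda$. Write $Z/|Z|=a+ib$ with $a,b\in\R^n$.

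Let $\vartheta$ be a smooth radial probability density supported in the unit disc of the plane $z=s+it$, and let
$$\varkappa(z)=\frac1{2\pi z}\int_{|z'|>|z|}\vartheta .$$
The kernel $\varkappa$ is odd, integrable and supported in the unit disc. Moreover, $(\partial_s+i\partial_t)\varkappa$ is the unit mass at $0$ minus $\vartheta$. Define
\begin{align*}
V_0(X)&=\int V(X-\delta(sa+tb))\,\vartheta\,ds\,dt,\\
U(X)&=\frac{\delta}{2|Z|}\int V(X-\delta(sa+tb))\,\varkappa\,ds\,dt .
\end{align*}
Integration by parts gives $2Z\cdot\nabla U=V-V_0$. Therefore
\begin{equation}\label{conj}
2Z\cdot\nabla+V=e^{-U}Pe^{U},\qquad P=2Z\cdot\nabla+V_0 .
\end{equation}
The oscillation of $V$ on a ball of radius $\delta$ is at most $C_k\tau^2\delta$, and $\int\varkappa=0$. Hence on $B(X_0,L)$
\begin{equation}\label{U}
|U|\le C_k\tau\delta^2=C_kc_0\log\frac1\delta\le\frac\nu4\log\frac1\delta ,
\end{equation}
where the last inequality fixes $c_0$.

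Next, $[P^*,P]$ is multiplication by $-4\re(\bar Z\cdot\nabla V_0)$. To compute it at a point $X\in B(X_0,L)$, write
$$V(Y)=B(X)\zeta(Y)\cdot\zeta(Y)+V_1(Y),\qquad |V_1(Y)|\le C\delta m^2\quad\text{for }|Y-X|\le\delta .$$
In the contribution of $V_1$ to $\bar Z\cdot\nabla V_0$ we move the derivative onto $\vartheta$. This costs a factor $C|Z|/\delta$, so the contribution is $O(m^3)$. The first term we differentiate directly. The result is
$$-\re(\bar Z\cdot\nabla V_0)\ge2\tau\,\varphi''(X_0)Z\cdot\bar Z-Cm^3-C_kL\tau^3 .$$
Since $\varphi''(X_0)=\varphi(X_0)(k^2e\otimes e+O(k))$, we have
$$\tau\varphi''(X_0)Z\cdot\bar Z\ge(k\Lambda^{-2}-C)m^3 .$$
For large $k$ and small $\delta$ it follows that $[P^*,P]\ge m^3$ on $B(X_0,L)$. So $\|Pf\|^2\ge m^3\|f\|^2$ for $f$ supported in that ball. By \eqref{conj} and \eqref{U},
$$\|(2Z\cdot\nabla+V)f\|\ge m^{3/2}\delta^{\nu/2}\|f\|\ge c_k\gamma\tau^2\|f\| .\qedhere$$
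\end{proof}

\subsection{Proof of Proposition \ref{carl}.}
From now on $k$ is fixed. Put $w=e^{\tau\varphi}v$, $D=\nabla-\tau\nabla\varphi$, and
$$N=\|\nabla w\|+\tau\|w\|,\qquad f_*=\|e^{\tau\varphi}f_0\|+\|e^{\tau\varphi}f_1\| .$$
The equation becomes
\begin{equation}\label{weq}
D\cdot(ADw)=e^{\tau\varphi}f_0+D\cdot(e^{\tau\varphi}f_1).
\end{equation}

Take $\psi\in C_0^\infty(B_1)$ with $\|\psi\|=1$, and define
$$Tw(X,\xi)=(2\pi\ell)^{-n/2}\int\psi\Big(\frac{X-Y}\ell\Big)e^{-i\xi\cdot Y}w(Y)\,dY .$$
Norms of functions of $(X,\xi)$ are taken in $L^2(dX\,d\xi)$, and $\nabla$ acts in $X$. We have $T\nabla w=(i\xi+\nabla)Tw$. Plancherel's theorem in $\xi$ shows that $T$ is an isometry and that $\|\nabla^jTw\|\le C\ell^{-j}\|w\|$. It also shows the following: if a factor $q(X,Y)$ is inserted in the integral for $Tw$ or $\nabla Tw$, then the bound is multiplied by at most $\sup_{|X-Y|\le\ell}|q|$. For $W=Tw$ we get
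\begin{equation}\label{Wb}
\|\nabla^jW\|\le\frac{CN}{\tau\ell^j}\quad(j=0,1,2),\qquad N\le C\|(\tau+|\xi|)W\|+C\|\nabla W\| .
\end{equation}

Apply $T$ to \eqref{weq} and integrate the outer derivative by parts. This produces the factors $i\xi$, $\ell^{-1}\nabla\psi$ and $\tau\nabla\varphi(Y)$, all of size $O(\tau+|\xi|)$. On the left-hand side replace $A(Y)$ by $B(X)$, and $\nabla\varphi(Y)$ by $\nabla\varphi(X)$. After division by $\tau+|\xi|$, the error has norm at most $C\delta^{1+\nu}N$. What remains is
$$VW+2B\zeta\cdot\nabla W+\sum B_{pq}\partial_p\partial_qW .$$
After the same division, the last sum has norm at most $CN(\tau\ell)^{-2}\le C\delta^{9/5}N$. Consequently
\begin{equation}\label{R}
VW+2B\zeta\cdot\nabla W=R,\qquad\Big\|\frac R{\tau+|\xi|}\Big\|\le C\big(f_*+\delta^{1+\nu}N\big).
\end{equation}

Choose functions $\chi_j\in C_0^\infty(B(X_j,L))$, $1/8\le|X_j|\le4$, with bounded overlap and $|\nabla\chi_j|\le C/L$, such that $\sum\chi_j^2=1$ for all $X$ in the support of $W$. We estimate $\chi_jW(\cdot,\xi)$ in two cases.

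If $|\xi|>2\Lambda\tau|\nabla\varphi(X_j)|$, then $-\re V\ge c(\tau+|\xi|)^2$ on $B(X_j,L)$. By \eqref{R},
$$(\tau+|\xi|)\,|\chi_jW|\le C|\chi_j|\Big(\frac{|R|}{\tau+|\xi|}+|\nabla W|\Big).$$

Otherwise $|\xi|\le C\tau$. With $Z_j=B(X_j)\zeta(X_j)$ we have
$$(2Z_j\cdot\nabla+V)(\chi_jW)=\chi_jR+2\chi_j(Z_j-B\zeta)\cdot\nabla W+2(Z_j\cdot\nabla\chi_j)W ,$$
and $|Z_j-B\zeta|\le C\tau L$ on $B(X_j,L)$. By Lemma \ref{gauge},
$$\gamma\tau\|\chi_jW(\cdot,\xi)\|\le C\Big\|\frac{|R|}{\tau}+L|\nabla W|+\frac{|W|}L\Big\|_{B(X_j,L)} .$$

Square these inequalities, sum over $j$ and integrate in $\xi$. By \eqref{Wb},
$$L\|\nabla W\|\le C\delta^{9/5}N,\qquad \|W\|/L\le C\delta^{11/10}N,\qquad \|\nabla W\|\le C\delta^{9/10}N .$$
Using \eqref{Wb} and \eqref{R} once more, we obtain
$$N\le C\gamma^{-1}\big(f_*+\delta^{1+\nu}N\big)+C\delta^{9/10}N .$$
Now $\gamma^{-1}\delta^{1+\nu}\le\delta^{\nu/2}(\log\frac1\delta)^{1/2}$ tends to $0$ with $\delta$. Hence $\gamma\tau\|w\|\le\gamma N\le Cf_*$ for small $\delta$. Since $\gamma\tau\ge1$, the proposition follows. \qed

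\subsection{Proof of Theorem \ref{three}(i).}
If $\alpha=0$, or if $r$ is bounded below, then $g(r)$ is bounded and the inequality holds for large $C$. So let $\alpha>0$ and let $r$ be small. Rescale $B_r$ to the unit ball centered at $0$. Then \eqref{hol} holds with $\delta=(Hr^\alpha)^{1/(1-\alpha)}$, and hence with every larger $\delta$. Thus Proposition \ref{carl} is available for all $\tau\in[\tau_0,\tau_1]$, where $\tau_0$ is a constant and $\tau_1\ge cg(r)$.

Take a cutoff $\chi$ supported in $\{1/4\le|X|\le7/2\}$ and equal to $1$ on $\{1/2\le|X|\le3\}$. Apply the proposition with $v=\chi u$, $f_0=A\nabla u\cdot\nabla\chi$ and $f_1=uA\nabla\chi$. By Caccioppoli's inequality,
$$\|u\|_{B_2}\le C\big(e^{a\tau}\|u\|_{B_1}+e^{-b\tau}\|u\|_{B_4}\big),$$
where $a=e^{-k/4}-e^{-2k}$ and $b=e^{-2k}-e^{-3k}$. Define $\tau_*\in[0,\infty]$ by $e^{(a+b)\tau_*}=\|u\|_{B_4}/\|u\|_{B_1}$, and put $\kappa=b/(a+b)$. If $\tau_*<\tau_0$, the desired inequality is trivial. Otherwise it follows by taking $\tau=\min(\tau_*,\tau_1)$. \qed

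\section{Solutions of prescribed size.}

We write points of $\R^3$ as $(z,s)$ with $z\in\R^2$. The next statement says that any function $\Psi(z)$ with a large enough gradient is, up to a small error, the logarithm of the size of a solution. No subharmonicity of $\Psi$ is required. In this section all constants, including $\mu_0$ and $S_0$, are absolute.

\begin{proposition}\label{real}
Let $D\subsetneq\R^2$ be open, $0<\mu\le\mu_0$, $\Psi\in C^\infty(D)$ and $K=|\nabla\Psi|$. Let $\varepsilon\colon D\to(0,1]$ be $\frac1{100}$-Lipschitz with $\varepsilon\le\frac1{100}d(\cdot,\partial D)$, and put $\delta=\mu\varepsilon^\alpha$. Assume that in $D$
\begin{align}
|\nabla^m\Psi|&\le\delta K\varepsilon^{1-m},\qquad m=2,3,\label{a}\\
\delta K\varepsilon&\ge S_0+\alpha\log^+(K\varepsilon).\label{b}
\end{align}
Then there is a symmetric $A$ on $\R^3$ with $\|A-I\|_\alpha\le C\mu$ and $A=I$ outside $D\times\R$, and a smooth solution $u$ of \eqref{eq} in $D\times\R$, such that
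$$|u|+|\nabla u|/K\le C\exp(\Psi+C\delta K\varepsilon).$$
Moreover, within distance $2\varepsilon(z)$ of each $z\in D$ there is a point $v$ with $u(v,s)=e^{\Psi(v)}$ for all $s$.
\end{proposition}

Tile $D$ by the maximal closed dyadic squares $Q$ whose side $\varepsilon_Q$ is at most $\min_Q\varepsilon$. Then $\varepsilon_Q\le\varepsilon<3\varepsilon_Q$ on $Q$, so the sides of touching squares differ by a factor of at most $2$. The corners of the squares are the \emph{vertices}; they divide the sides into \emph{edges}. By \eqref{a}, $K$ changes by a factor $1+O(\delta)$ on a square and its neighbors. By \eqref{b}, $\delta K\varepsilon\ge1$. We write $f=O_j(q)$ if $|\nabla^if|\le Cq\varepsilon^{-i}$ for $0\le i\le j$.

\subsection{A planar solution near the edges.}
Let $J$ be the rotation by $\pi/2$. For a vertex $v$ put $\Theta_v(z)=J\nabla\Psi(v)\cdot(z-v)$. For an edge $e=[v,v']$ put
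$$\Theta_e=\Theta_v+\chi_e\,(\Theta_{v'}-\Theta_v+2\pi n_e).$$
Here $\chi_e=O_3(1)$ is a smooth function of the coordinate along $e$, equal to $0$ up to one third of the way from $v$ to $v'$, and to $1$ after two thirds. The integer $n_e$ is chosen so that the bracket is at most $\pi$ in absolute value at $v$. By \eqref{a}, near $e$ the bracket is $O_3(\delta K\varepsilon)$.

For a small $c_2>0$, the $c_2|e|$-neighborhoods of different edges $e$ meet only near a common vertex $v$, where each $\Theta_e$ equals $\Theta_v$ modulo $2\pi$. On the union $\mathcal N$ of these neighborhoods we thus have a smooth function $\Theta$, defined modulo $2\pi$. It vanishes at the vertices, and
$$\nabla\Theta=J\nabla\Psi+O_2(\delta K).$$
On $\mathcal N$ define
$$a=\frac{J\nabla\Psi\otimes J\nabla\Psi+J\nabla\Theta\otimes J\nabla\Theta}{J\nabla\Psi\cdot\nabla\Theta},\qquad b=e^\Psi\cos\Theta,\qquad b^*=e^\Psi\sin\Theta .$$
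The matrix $a$ is symmetric and $a=I+O_2(\delta)$. It satisfies $a\nabla\Theta=J\nabla\Psi$ and $a\nabla\Psi=-J\nabla\Theta$. Hence
\begin{equation}\label{CR}
a\nabla b=-J\nabla b^*,\qquad |\nabla b|=(1+O(\delta))Ke^\Psi .
\end{equation}
In particular $\dv(a\nabla b)=0$ in $\mathcal N$. In general $\Theta$ has nonzero winding around a square, so $b$ cannot be continued inside in this way. This is where the third variable is used.

\subsection{From $\R^2$ to $\R^3$.}
Fix a square $Q$, and let $Q_i$ be the concentric squares with sides $(1-ic_2/6)\varepsilon_Q$, $0\le i\le5$. Then $Q\setminus Q_5\subset\mathcal N$. For $0\le i\le4$ take a smooth $\chi_i=O_3(1)$, $0\le\chi_i\le1$, supported in the interior of $Q_i$ and equal to $1$ on $Q_{i+1}$. Let $\xi$ and $S$ be the values of $K$ and of $S_0+\alpha\log(K\varepsilon)$ at the center of $Q$. By \eqref{b}, $S\le C\delta K\varepsilon$ on $Q$. Put
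$$\tilde a=(1-\chi_4)a+\chi_4I,\qquad\Psi_Q=\Psi+S(2\chi_2-1),$$
$$a_*=\frac{\tilde a\nabla\Psi_Q\cdot\nabla\Psi_Q+\dv(\tilde a\nabla\Psi_Q)}{\xi^2}.$$
We have $\tilde a=I+O_2(\delta)$ and $\nabla\Psi_Q=\nabla\Psi+O_2(\delta K)$. Since $K\varepsilon\ge1$, it follows that $a_*=1+O_1(\delta)$. On $Q\times\R$ define
$$A_0=\begin{pmatrix}\tilde a&0\\0&1+\chi_0(a_*-1)\end{pmatrix},\qquad u=(1-\chi_3)\,b+\chi_1e^{\Psi_Q}\cos\xi s .$$
Near $\partial Q\times\R$ we have $u=b$ and $A_0=\operatorname{diag}(a,1)$. So $u$ and $A_0$ are smooth in $D\times\R$, and $A_0=I+O_1(\delta)$. The upper bound for $u$ and $\nabla u$ is clear, and $u=e^\Psi$ over the vertices.

By the choice of $a_*$, the function $e^{\Psi_Q}\cos\xi s$ solves the equation with matrix $A_0$ in $Q_1\times\R$. Also $\tilde a=a$ outside $Q_4$, so \eqref{CR} gives
$$\tilde a\nabla((1-\chi_3)b)=-J\nabla((1-\chi_3)b^*)-b^*J\nabla\chi_3-b\,a\nabla\chi_3 ,$$
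and the first term on the right is divergence free. Therefore $\dv(A_0\nabla u)=\dv\mathcal F$, where
$$\mathcal F=\Big(-b^*J\nabla\chi_3-b\,a\nabla\chi_3,\ \ \big(2\tilde a\nabla\chi_1\cdot\nabla e^{\Psi_Q}+e^{\Psi_Q}\dv(\tilde a\nabla\chi_1)\big)\frac{\sin\xi s}\xi\Big).$$

\subsection{Absorbing the error.}
The field $\mathcal F$ vanishes except over two frames. Over $Q_1\setminus Q_2$ we have $\chi_3=0$ and $\Psi_Q=\Psi-S$; there put $m=e^\Psi$. Over $Q_3\setminus Q_4$ we have $\chi_1=1$ and $\Psi_Q=\Psi+S$; there put $m=e^{\Psi+S}$. In each frame one of the two terms of $u$ has gradient of length $(1+O(\delta))Km$. For $b$ this is \eqref{CR}, and for the other term it follows from
$$|\nabla(e^{\Psi_Q}\cos\xi s)|^2=e^{2\Psi_Q}\big(|\nabla\Psi_Q|^2\cos^2\xi s+\xi^2\sin^2\xi s\big).$$
The remaining term has gradient at most $Ce^{-S}Km$. So if $S_0$ is large, then over both frames
$$|\nabla u|\asymp Km,\qquad|\nabla^2u|\le CK^2m,\qquad|\mathcal F|+|\nabla\mathcal F|/K\le Ce^{-S}m/\varepsilon .$$
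Put $p=\nabla u/|\nabla u|^2$ and
$$\mathcal E=-\mathcal F\otimes p-p\otimes\mathcal F+(\mathcal F\cdot\nabla u)\,p\otimes p$$
over the frames, and $\mathcal E=0$ elsewhere. This matrix is smooth and symmetric, and $\mathcal E\nabla u=-\mathcal F$. Thus $u$ solves \eqref{eq} in $D\times\R$ with $A=A_0+\mathcal E$. By the choice of $S$,
$$|\mathcal E|+|\nabla\mathcal E|/K\le\frac{Ce^{-S}}{K\varepsilon}\le C\delta(K\varepsilon)^{-\alpha}=C\mu K^{-\alpha}.$$

Extend $A_0-I$ and $\mathcal E$ by zero to $\R^3$. Each of these functions $f$ satisfies $|f|\le C\mu\rho^\alpha$ and $|\nabla f|\le C\mu\rho^{\alpha-1}$ in $D\times\R$, with $\rho=\varepsilon$ and $\rho=1/K$ respectively. In both cases $\rho$ is comparable to a constant on the ball $B(X,\rho(X))\subset D\times\R$. To estimate $f(X)-f(Y)$, use the gradient bound if $|X-Y|<\max(\rho(X),\rho(Y))$, where $\rho=0$ outside $D\times\R$, and the size bound otherwise. This gives $\|A-I\|_\alpha\le C\mu$ and proves Proposition \ref{real}. \qed

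\section{Proof of Theorem \ref{main}.}

\subsection{Proof of part (i).}
Let $M^*$ be the decreasing rearrangement of $M$. Since $(y/g(y))'\asymp1/g(y)$,
$$\int_0^\infty\frac{F(t)}{g(F(t))}\,dt=\int_0^1\Big(\frac y{g(y)}\Big)'\log M^*(y)\,dy<+\infty .$$
The integrand on the left is nonincreasing, and $y/g(y)\ge y^{\beta+1}$. Hence $F(t)^{\beta+1}\le C/t$, and $\int_1^\infty F(t)\,dt/t$ is finite too. So $\int_1^\infty h<+\infty$, and Theorem \ref{explicit} gives the uniform bound. Normality follows from the interior H\"older estimate. \qed

\subsection{A solution supported in a narrow channel.}
For the examples it suffices to take $n=3$, since further variables can be added without affecting $u$. We write $z=(x,y)$, and $s$ is the second horizontal variable. We may also assume that $\mu$ is small in terms of $\alpha$. Constants now depend only on $\alpha$, unless indicated.

\begin{lemma}\label{cusp}
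There are $\eta>0$ and $g_0=g_0(\alpha,\mu)\ge1$ with the following property. Let $r\colon\R\to(0,1]$ be smooth, with $|r^{(m)}|\le\eta r^{1-m}$ for $m=1,2,3$. Put
$$G(x)=g_0\,g(r(x)),\qquad P(x)=\int_0^x\frac Gr,\qquad D=\{0<y<r(x)\}.$$
Then there are a symmetric $A$ with $\|A-I\|_\alpha\le C\mu$ and a solution $u\in C^1(\R^3)$ of \eqref{eq} such that $A=I$ and $u=0$ outside $D\times\R$, and $|u|\le e^{P(x)}$. For every $x$ there is a point $v$ within distance $r(x)/10$ of $(x,r(x)/2)$ with $u(v,0)\ge e^{P(x)-CG(x)}$.
\end{lemma}

\begin{proof}
In $D$ put
$$\sigma=y/r,\qquad q=\sigma(1-\sigma),\qquad\rho=rq,\qquad\Phi=Gq^{-\beta},\qquad\Psi=P-\Phi .$$
Then $\rho\le2d(\cdot,\partial D)$ and $|\nabla\rho|\le2$. Differentiation gives $|\nabla^m\Psi|\le C\Phi\rho^{-m}$ for $1\le m\le3$, and
$$|\partial_x\Psi-G/r|\le C\eta\,\Phi/\rho,\qquad|\partial_y\Psi|=\beta|1-2\sigma|\,\Phi/\rho .$$
For $1/4\le\sigma\le3/4$ we have $G/r\ge c\Phi/\rho$. So for small $\eta$, $K=|\nabla\Psi|\asymp\Phi/\rho$ throughout $D$.

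Take $\varepsilon=(c_3\mu\rho)^{1/(1-\alpha)}$ with a small constant $c_3$, and $\delta=\mu\varepsilon^\alpha$. Then $\varepsilon/\rho=c_3\delta$. This gives \eqref{a}, and the conditions on $\varepsilon$ in Proposition \ref{real} hold. Further, $\delta^2=\mu^2(c_3\mu\rho)^{\beta-1}$, so
$$\delta K\varepsilon=c_3\delta^2K\rho\asymp\delta^2\Phi\asymp\mu^{\beta+1}g_0\,\frac{1+\alpha\log(1/r)}q .$$
On the other hand $K\varepsilon\le C\Phi$, whence
$$S_0+\alpha\log^+(K\varepsilon)\le C(1+\log g_0)\,\frac{1+\alpha\log(1/r)}q .$$
Thus \eqref{b} holds if $g_0$ is large, and Proposition \ref{real} provides $A$ and $u$.

Since $\delta K\varepsilon\le C\mu^2\Phi$, we get $|u|+|\nabla u|/K\le Ce^{P-\Phi/2}$. For large $g_0$ this implies $|u|\le e^P$. It also shows that $u$ and $\nabla u$ decay faster than any power of $\rho$, locally uniformly in $x$. Extend $u$ by zero. Multiplying a test function by a cutoff that passes from $0$ to $1$ on $\{t\le\rho\le2t\}$, and letting $t\to0$, we see that $u$ solves \eqref{eq} in $\R^3$. Finally, $|\Psi-P(x)|\le CG(x)$ within distance $r(x)/10$ of $(x,r(x)/2)$, which gives the last claim.
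\end{proof}

\begin{proof}[Proof of Theorem \ref{three}\textup{(ii)}]
Apply Lemma \ref{cusp} with a constant $r$, and center the balls at $x=s=0$, $y=-r$. Then $u=0$ in $B_r$ and $|u|\le e^{4G}$ in $B_{4r}$. Also $u\ge e^{-CG}$ at a point whose $r/4$-neighborhood lies in $B_{2r}$. The local maximum estimate converts this into $\|u\|_{B_{2r}}\ge cr^{n/2}e^{-CG}$. It remains to recall that $G=g_0g(r)$.
\end{proof}

\subsection{Proof of part (ii).}
Put
$$r_j=2^{-j},\qquad G_j=g_0g(r_j),\qquad m_j=\log M(2r_j).$$
We build a nonincreasing function $r(x)$. It equals $r_{j_0}$ for $x\le0$, where $j_0$ is large. Then, for $j=j_0,j_0+1,\dots$ in turn, it stays equal to $r_j$ on an interval $I_j$ of length
$$|I_j|=r_j\Big(j+\frac{m_j-m_{j-1}}{2G_j}\Big),$$
and descends to $r_{j+1}$ on an interval $I_j'$ of length $Cr_j$. If this constant is large, the derivative bounds of Lemma \ref{cusp} can be met.

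These intervals fill the half-line. Indeed, $a_j=r_j/G_j$ satisfies $a_{j+1}\le a_j/2$, so summation by parts gives
$$\sum_{j=j_0}^{j_1}(m_j-m_{j-1})a_j\ge\frac12\sum_{j=j_0}^{j_1}m_ja_j-m_{j_0-1}a_{j_0}.$$
The right-hand side tends to $+\infty$ with $j_1$, because $M$ is decreasing and \eqref{cond} fails. In particular $r(x)\to0$ as $x\to+\infty$.

For $x\in I_j\cup I_j'$ we have
$$P(x)\le\frac{m_j}2+\sum_{i=j_0}^j(i+C)G_i\le m_j .$$
The last inequality holds if $j_0$ is large: the sum is $O(j^32^{(\beta-1)j})$, while $m_j\ge2^{p(j-1)}$ with $p>\beta-1$. So the solution $u$ and the matrix $A^\circ$ supplied by Lemma \ref{cusp} satisfy
\begin{equation}\label{uM}
|u(x,y,s)|\le M(2r(x)),\qquad x\ge0 .
\end{equation}
At the right end of $I_j$ we have $P\ge jG_j$, so $P-CG\to+\infty$ along these points.

It remains to place pieces of the channel side by side. Among the right ends of the $I_j$ choose $1<x_1<x_2<\dots$ so sparse that, with $y_k=r(x_k+1)$,
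$$2r(x_{k+1}-1)<y_k .$$
For $|x|\le1$ put
$$u_k(x,y,s)=u(x+x_k,y-y_k,s),\qquad A_k(x,y,s)=A^\circ(x+x_k,y-y_k,s).$$
Both $u_k$ and $A_k-I$ are supported in the set $\{y_k\le y\le2r(x+x_k)\}$, and these sets are disjoint. Hence $A=I+\sum_k(A_k-I)$ satisfies $\|A-I\|_\alpha\le C\mu$ in the layer $|x|\le1$. Extend $A$ to $\R^3$ so that it is independent of $x$ on each side of the layer.

Each $u_k$ solves \eqref{eq} in $\Omega$ with this one matrix $A$, since $A=A_k$ on its support. By \eqref{uM} and the monotonicity of $M$, we have $u_k\in\HH_M(A)$. Finally, $u_k$ takes values tending to $+\infty$ at points tending to the origin. Replacing $\mu$ by $\mu/C$ completes the proof. \qed

\section{Application to the localization of eigenfunctions.}

Filonov \cite{Fi} constructed an operator with H\"older coefficients that has a compactly supported eigenfunction. Lemma \ref{growth} limits how narrowly such a function can be concentrated.

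\begin{theorem}
Let $A\in\A$ and $\omega>0$, and let $f$ be a bounded real solution of $\dv(A\nabla f)+\omega^2f=0$ in $\R^n$. If $0<r\le1/8$ and $r\omega\le cg(r)$, then
$$\sup_{|y|\ge r}|f|\ge e^{-C(1+r\omega)}\sup_{\R^n}|f| .$$
The constants depend only on $n,\alpha,\Lambda,H$. In particular, a nonzero $f$ supported in a layer of width $2r$ has $\omega\ge cr^{-\beta}(1+\alpha\log\frac1r)$.
\end{theorem}

\begin{proof}
Let $\sup|f|=1$, and suppose that $|f|\le e^{-T_0}$ for $|y|\ge r$. Pick $X$ with $|f(X)|\ge e^{-r\omega}$. The function $e^{\omega s}f$ solves an equation of the form \eqref{eq} in $\R^{n+1}$. Apply Lemma \ref{growth} to it at $(X,0)$, with $2r$ in place of $r$, $E=(-r,r)$ and $T=T_0-101r\omega$. We find that either $T<1$, or $\min(T,g(2r))\le Cr\omega$. If $c$ is small, then $g(2r)>Cr\omega$. In both cases $T_0\le C(1+r\omega)$.
\end{proof}

\section{A question on scalar coefficients.}

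The matrices in Theorem \ref{main}(ii) are anisotropic in an essential way. For $A=aI$ with a scalar $a\in C^{1/2}$, unique continuation holds \cite{Li}. Which condition takes the place of \eqref{cond} for scalar coefficients of class $C^\alpha$ with $0<\alpha<1/2$?

\end{document}
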